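\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\epin}{\mathrm{Epi}_n}
\newcommand{\deltaepi}{\Delta^{\mathrm{epi}}}
\newcommand{\bepi}{b^{\mathrm{epi}}_n}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\C}{\mathcal{C}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\title[A short proof that $E_n$-homology is functor homology]{A short proof that $E_n$-homology is functor homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Livernet and Richter that identifies the $E_n$-homology of a functor on planar trees with $n$ levels with a $\Tor$-group. The complex of a representable functor is shown to be acyclic by pairing off its basis elements, according to a rule that moves a single leaf. The argument treats all $n$ at once, holds over any commutative ring and does not depend on the signs in the differential.
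\end{abstract}
\maketitle

\section{Introduction}

The bar construction of a commutative algebra is again a commutative algebra, so it can be iterated \cite{EM}. By work of Fresse \cite{F1}, the $n$-fold iterate computes, up to a shift, the homology theory of algebras over an $E_n$-operad. Its summands are indexed by planar trees with $n$ levels, and its differential merges neighbouring vertices of these trees.

Hochschild, cyclic and Gamma homology are $\Tor$-functors over suitable small categories \cite{PR1,PR2}, and Livernet and Richter showed that the same is true of $E_n$-homology. They organize the trees into a category $\epin$, define $E_n$-homology for every functor $F$ from $\epin$ to modules, and prove in \cite[Theorem 4.1]{LR} that
$$H_*^{E_n}(F)\cong \Tor_*^{\epin}(\bepi,F),$$
where $\bepi$ is concentrated on the tree with one leaf. The purpose of this paper is to give a short proof of this result, which is Theorem \ref{thm:main} below.

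All the difficulty lies in the acyclicity of the representable functors. In \cite{LR} this is obtained by induction on $n$. The homology of the top differential is computed from the homology of products of graded posets, explicit cycles are found for it, and the remaining differentials are identified with those for $n-1$ levels. To make the signs fit, the induction runs over a larger family of categories of trees with graded labels. Djament's notes \cite{D} give an account of this proof, with the K\"unneth formula as main tool. Fresse \cite{F2} extends the argument to show that $\epin$ is Koszul, a stronger statement that we do not address. Ziegenhagen's version with coefficients \cite{Z} takes the acyclicity theorem of \cite{LR} as input.

We replace this induction by one pairing of the morphisms out of a tree $t$. The image of the first leaf of $t$ lies at the end of a twig, possibly empty, that the rest of $t$ does not hit. If the twig has a neighbour on its right, we push it up onto that neighbour, in the last position. This move pairs off all morphisms, and a check of three cases shows that the differential is triangular with respect to it. No spectral sequence, K\"unneth formula or auxiliary category is needed.

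Two ideas are borrowed. For $n=1$ the pairing is the one behind the contracting homotopy in \cite[Proposition 2.3]{LR}. The cancellation of paired basis elements is the simplest case of discrete Morse theory \cite{Fo}, in its algebraic form \cite{Sk}. A related device, the filtration of a representable functor by means of an ordered basis, is used by Hoffbeck and Vespa \cite{HV} for Leibniz homology. To our knowledge the pairing for $n\geq 2$ is new.

Section \ref{sec:pairs} contains the cancellation lemma and illustrates it with $n=1$. In section \ref{sec:trees} we recall the category $\epin$ and its chain complex. The theorem is proved in section \ref{sec:tor}. No result of \cite{LR} is used. Apart from standard homological algebra, we quote only the classical fact on the bar construction mentioned above, and only to see that the differential squares to zero.

Throughout, $k$ is an arbitrary unital commutative ring and $k[S]$ stands for the free $k$-module with basis $S$. We write $[r]$ for the ordered set $\{0<\ldots<r\}$.

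\section{Paired bases and bar homology}\label{sec:pairs}

Left and right modules over a small category $\C$ are covariant and contravariant functors from $\C$ to $k$-modules. We need three standard facts (see for instance \cite{PR2}). The right modules $k[\C(-,c)]$ are projective. For a left module $F$ there is an isomorphism
\begin{equation}\label{eq:yoneda}
k[\C(-,c)]\otimes_\C F\cong F(c),
\end{equation}
natural in $c$ and in $F$. Finally, if $P_*$ is a projective resolution of a right module $G$, then $\Tor^\C_*(G,F)$ is the homology of $P_*\otimes_\C F$.

The following lemma will provide the exactness of our resolution.

\begin{lem}\label{lem:cancel}
Let $(K,\partial)$ be a chain complex of $k$-modules with a finite homogeneous basis $U\sqcup L$. Suppose that there are a bijection $\mu\colon U\to L$ and a function $\rho\colon L\to\mathbb{N}_0$ such that, for each $u\in U$,
$$\partial u=\pm\mu(u)+\bigl(\text{a linear combination of elements of $U$ and of elements $v\in L$ with $\rho(v)<\rho(\mu(u))$}\bigr).$$
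Then the homology of $K$ vanishes in all degrees.
\end{lem}

\begin{proof}
Let $\pi\colon K\to k[L]$ be the projection with kernel $k[U]$. Order $L$ by increasing $\rho$ and transport this order to $U$ along $\mu$. The matrix of $\pi\partial\colon k[U]\to k[L]$ is then triangular with diagonal entries $\pm1$, so this map is bijective. Given a cycle $c$, choose $c'\in k[U]$ with $\pi\partial c'=\pi c$. Then $c-\partial c'$ lies in $k[U]$ and is killed by $\pi\partial$. Hence $c=\partial c'$.
\end{proof}

\begin{ex}\label{ex:n=1}
Let $\deltaepi$ be the category of the sets $[r]$ and order-preserving surjections. The bar complex of the functor $k[\deltaepi([r],-)]$ has as basis the decompositions $(A_0,\ldots,A_q)$ of $[r]$ into consecutive non-empty intervals. Its differential is the alternating sum of the ways of uniting two neighbouring intervals. For $r>0$, let $U$ consist of the decompositions with $A_0=\{0\}$, let $L$ consist of the others, and let $\mu$ unite $A_0$ with $A_1$. Every other term in the boundary of an element of $U$ is again in $U$. So lemma \ref{lem:cancel} applies with $\rho=0$.
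\end{ex}

With more levels, merging two vertices produces a sum over shuffles. We will select one of them, and $\rho$ will control the only other term that can interfere.

\section{Level trees and their faces}\label{sec:trees}

The definitions in this section are those of \cite[section 3]{LR}, phrased in terms of vertices. We fix $n\geq1$.

\begin{defn}
A \emph{tree} $t$ is a sequence of order-preserving surjections
$$[r_n]\xrightarrow{f_n}[r_{n-1}]\xrightarrow{f_{n-1}}\cdots\xrightarrow{f_2}[r_1]\xrightarrow{f_1}[r_0]=[0].$$
The elements of $[r_j]$ are the \emph{vertices of level $j$}. The vertex of level $0$ is the \emph{root}, and those of level $n$ are the \emph{leaves}. We call $f_j(v)$ the \emph{parent} of $v$, and $v$ a \emph{child} of $f_j(v)$. Distinct vertices with the same parent are \emph{siblings}. We set $|t|=r_1+\ldots+r_n$.

A morphism $\sigma\colon t\to s$ in the category $\epin$ is a map on vertices that preserves levels, is surjective, commutes with taking parents, and satisfies $\sigma(v)\leq\sigma(w)$ whenever $v<w$ are siblings.
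\end{defn}

We draw the root at the bottom and order each level from left to right. The order of the levels is determined by the order of the children of each vertex. So we may construct a tree by giving parents and ordering siblings, and number the vertices afterwards.

There is exactly one tree with a single leaf, which we denote by $I$. It is the only tree with $|t|=0$, and the only morphism with source $I$ is the identity.

\begin{defn}
Let $i$ and $i+1$ be siblings of level $j$ in a tree $t$. Merge them into one vertex, and order the children of this vertex by a shuffle of the children of $i$ with the children of $i+1$. Each child keeps the subtree above it, and for $j=n$ there is nothing to choose. The resulting morphism $\delta\colon t\to s$ is called a \emph{face of $t$ of level $j$}.

To define its sign, label the vertices of $t$ other than the root by $1,2,3,\ldots$ in depth-first order, from left to right, with each vertex preceding its children. For a vertex $v$, let $m(v)$ be the largest label in the subtree with root $v$, and let $g(v)$ be the number of vertices of that subtree, including $v$. Put
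$$\varepsilon(\delta)=(-1)^{m(i)}\prod(-1)^{g(v)g(w)},$$
where the product is taken over the children $v$ of $i$ and $w$ of $i+1$ for which the shuffle places $w$ before $v$.
\end{defn}

A face identifies the two merged vertices and no others, and the merged vertex has number $i$ in its level. The integer $m(i)$ is called $s_{j,i}$ in \cite{LR}.

\begin{defn}
For a left $\epin$-module $F$ let
$$C_q^{E_n}(F)=\bigoplus_{|t|=q}F(t),\qquad \partial|_{F(t)}=\sum_{\delta\text{ a face of }t}\varepsilon(\delta)F(\delta).$$
The \emph{$E_n$-homology} $H_*^{E_n}(F)$ is the homology of $(C_*^{E_n}(F),\partial)$.
\end{defn}

This is the total complex of \cite[Definition 3.7]{LR}, whose $j$-th differential collects the faces of level $j$.

\begin{lem}\label{lem:complex}
For every $F$ one has $\partial^2=0$.
\end{lem}

Before the proof we fix some notation and give an example. Let $K^t$ denote $C_*^{E_n}(k[\epin(t,-)])$. It has as basis the finite set of all morphisms $\sigma\colon t\to s$ with source $t$. Such a morphism has degree $|s|$, and
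\begin{equation}\label{eq:Kt}
\partial\sigma=\sum_{\delta\text{ a face of }s}\varepsilon(\delta)\,\delta\sigma.
\end{equation}
Every vertex lies below a leaf, so $\sigma$ is determined by $s$ and by its values on leaves. We can therefore record $\sigma$ as the tree $s$, with each leaf labelled by its preimage.

\begin{ex}\label{ex:small}
Let $n=2$. We list the labels of the leaves from left to right, and separate them by $|$ if the leaves are siblings and by $\|$ if they are not. Let $t=a\|b|c$, so that the first branch of $t$ carries the leaf $a$ and the second carries $b$ and $c$. This tree has three faces of level $1$ and one of level $2$, and in $K^t$ we find
$$\partial(a\|b|c)=a|b|c-b|a|c+b|c|a+a\|bc.$$
\end{ex}

\begin{proof}[Proof of lemma \ref{lem:complex}]
We use the following result of Eilenberg and Mac Lane \cite[\S7]{EM}. Let $A$ be a non-unital commutative differential graded algebra. Put $BA=\bigoplus_{q\geq1}A^{\otimes q}$, and give $[a_1|\ldots|a_q]$ the degree $m_q$, where $m_i=\sum_{h\leq i}(\deg a_h+1)$. Then $BA$ is again such an algebra, with differential
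$$d[a_1|\ldots|a_q]=\sum_{i=1}^{q}(-1)^{m_{i-1}+1}[a_1|\ldots|da_i|\ldots|a_q]+\sum_{i=1}^{q-1}(-1)^{m_i}[a_1|\ldots|a_ia_{i+1}|\ldots|a_q]$$
and with the shuffle product, in which interchanging $a$ and $a'$ contributes the sign $(-1)^{(\deg a+1)(\deg a'+1)}$.

Let $A$ be concentrated in degree zero. Then $B^nA$ is the direct sum, over all trees $s$, of the tensor product of one copy of $A$ for each leaf of $s$. The degree of this summand is the number of edges of $s$. The differential is the sum of the faces of $s$ with the signs $\varepsilon(\delta)$, where a face permutes or multiplies the tensor factors as it permutes or merges the leaves. This follows by unwinding the formula for $d$. Its second sum gives the faces of level $1$, since $m_i$ is the largest label in the $i$-th branch. Its first sum gives the faces inside the branches, since the labels of the $i$-th branch, viewed as a tree with $n-1$ levels, are raised by $m_{i-1}+1$ in $s$.

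Now let $A$ consist of the polynomials without constant term in variables indexed by the leaves of $t$. Send $\sigma\colon t\to s$ to the element of the summand $s$ of $B^nA$ that has, at each leaf, the product of the variables in its preimage. Distinct morphisms give distinct tensors of monomials. We obtain an injection $K^t\to B^nA$ that carries $\partial$ to $d$, so $\partial^2=0$ on $K^t$. For general $F$, each element of $F(t)$ is the image of $\id_t$ under a natural transformation $k[\epin(t,-)]\to F$, and $\partial$ is natural in $F$.
\end{proof}

\section{$E_n$-homology as a Tor functor}\label{sec:tor}

Let $\bepi$ be the right $\epin$-module with $\bepi(I)=k$ and $\bepi(t)=0$ for $t\neq I$.

\begin{thm}[Livernet--Richter]\label{thm:main}
For all $n\geq1$, all $p\geq0$ and every left $\epin$-module $F$ there is an isomorphism
$$H_p^{E_n}(F)\cong\Tor_p^{\epin}(\bepi,F),$$
natural in $F$.
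\end{thm}

We first deduce the theorem from the acyclicity of $K^t$ for $t\neq I$. That statement is proposition \ref{prop:acyclic}, and it occupies the rest of the section.

\begin{proof}
The differential \eqref{eq:Kt} commutes with precomposition. Hence $t\mapsto K^t$ is a complex $P_*$ of right $\epin$-modules, with projective terms
$$P_q=\bigoplus_{|s|=q}k[\epin(-,s)].$$
By \eqref{eq:yoneda} we have $P_*\otimes_{\epin}F\cong C_*^{E_n}(F)$, naturally in $F$. Since $\id_I$ is the only morphism with source $I$, the complex $K^I$ is $k$ concentrated in degree zero, and there is a map of complexes $P_*\to\bepi$ that is an isomorphism at $I$. At any other tree $t$, the module $\bepi(t)$ is zero, and so is the homology of $K^t$ by proposition \ref{prop:acyclic}. Thus $P_*$ is a projective resolution of $\bepi$.
\end{proof}

From now on we fix a tree $t\neq I$. Let $x_j$ be its leftmost vertex of level $j$, so that $x_j$ is the first child of $x_{j-1}$. As $t\neq I$, some $x_j$ has a sibling. Let $\ell\geq1$ be the largest such $j$. Then $x_\ell,\ldots,x_n$ is an unbranched path, and deleting it from $t$ leaves a tree $t'$ with $n$ levels.

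Consider a morphism $\sigma\colon t\to s$. The image $\sigma(t')$ is closed under taking parents and is itself a tree with $n$ levels. Let $p\geq\ell-1$ be the largest index with $\sigma(x_p)\in\sigma(t')$. Because $\sigma$ is surjective, the vertices of $s$ outside $\sigma(t')$ are exactly
\begin{equation}\label{eq:twig}
\sigma(x_{p+1}),\ldots,\sigma(x_n).
\end{equation}
There is at most one of them on each level, and their children also lie outside $\sigma(t')$. So they form an unbranched path attached to $\sigma(x_p)$, which is empty if $p=n$. Only the lowest vertex of this path can have siblings.

\begin{defn}
We call the path \eqref{eq:twig} the \emph{twig} of $\sigma$ and the vertex $\sigma(x_p)$ its \emph{foot}. The morphism $\sigma$ is \emph{upper} if the twig is non-empty and its lowest vertex has a sibling on its right. Otherwise $\sigma$ is \emph{lower}; in this case the twig is empty or starts at the last child of the foot. Let $U$ and $L$ be the sets of upper and of lower morphisms with source $t$. For $\sigma\in L$ let $\rho(\sigma)$ be the number of the foot in its level.

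Let $\sigma\colon t\to s$ be upper and let $z=\sigma(x_{p+1})$ be the lowest vertex of its twig. Denote by $\delta_\sigma$ the face of $s$ that merges $z$ with $z+1$ and, if $z$ is not a leaf, places the only child of $z$ after all children of $z+1$. We set
$$\mu(\sigma)=\delta_\sigma\sigma.$$
\end{defn}

Let $\sigma$ be upper and let $\delta$ be any face of $s$. As $\delta$ identifies just two siblings, there are two possibilities for the twig of $\delta\sigma$.
\begin{itemize}
\item[(a)] If $z$ is not one of the merged vertices, then the twig of $\delta\sigma$ is the image of the twig of $\sigma$.
\item[(b)] If $z$ is one of them, then the other lies in $\sigma(t')$. The merged vertex is therefore the foot of $\delta\sigma$, and the twig of $\delta\sigma$ is the image of $\sigma(x_{p+2}),\ldots,\sigma(x_n)$.
\end{itemize}
In particular, (b) shows that $\mu(\sigma)$ is lower and that $\rho(\mu(\sigma))=z$.

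\begin{lem}\label{lem:bijection}
The map $\mu\colon U\to L$ is a bijection.
\end{lem}

\begin{proof}
Let $\tau$ be lower, with foot $w=\tau(x_p)$. We claim that $p\geq\ell$. Otherwise the twig starts at $\tau(x_\ell)$. Choose a sibling $y$ of $x_\ell$. Then $x_\ell<y$ gives $\tau(x_\ell)\leq\tau(y)$, and the inequality is strict because $\tau(y)\in\tau(t')$. So $\tau$ would be upper, a contradiction.

In particular $w$ is not the root. Attach to the tree $\tau(t')$ a new unbranched path $v_p,\ldots,v_n$, with $v_p$ a sibling of $w$ placed immediately to its left. Define a map $\nu(\tau)$ from $t$ to this tree by sending $x_j$ to $v_j$ for $j\geq p$, and every other vertex to its image under $\tau$, which lies in $\tau(t')$. Since $p\geq\ell$, this map agrees with $\tau$ on $t'$, is surjective and commutes with taking parents. It also preserves the order of siblings. Indeed, $x_{p+1},\ldots,x_n$ have no siblings, while $x_p$ precedes all its siblings and its image has only moved to the left. So $\nu(\tau)$ is a morphism. Its twig is $v_p,\ldots,v_n$, and $w$ lies to the right of $v_p$, so it is upper.

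To form $\mu(\nu(\tau))$ we merge $v_p$ with $w$ and make $v_{p+1}$, if present, the last child. This gives back $\tau$, because $\tau$ is lower. Conversely, let $\sigma$ be upper. The face $\delta_\sigma$ maps the tree $\sigma(t')$ isomorphically onto $\mu(\sigma)(t')$ and sends $z+1$ to the foot of $\mu(\sigma)$. Hence $\nu$ puts the twig back immediately to the left of $z+1$, and $\nu(\mu(\sigma))=\sigma$.
\end{proof}

\begin{lem}\label{lem:triangular}
Let $\sigma\colon t\to s$ be upper and let $\delta\neq\delta_\sigma$ be a face of $s$. Then either $\delta\sigma$ is upper, or it is lower and $\rho(\delta\sigma)<\rho(\mu(\sigma))$.
\end{lem}

\begin{proof}
Let $z$ be the lowest vertex of the twig of $\sigma$. There are three cases.

If $z$ is not one of the merged vertices, then by (a) the twig of $\delta\sigma$ starts at $\delta(z)$. The vertex $\delta(z+1)$ is a sibling on its right, so $\delta\sigma$ is upper.

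If $\delta$ merges $z$ with $z+1$, then it uses a different shuffle from $\delta_\sigma$. So $z$ is not a leaf and its child is not placed last. By (b) the twig of $\delta\sigma$ starts at that child, and $\delta\sigma$ is upper.

If $\delta$ merges $z-1$ with $z$, then by (b) the foot of $\delta\sigma$ has number $z-1$. So if $\delta\sigma$ is lower, then $\rho(\delta\sigma)=z-1<z=\rho(\mu(\sigma))$.
\end{proof}

\begin{prop}\label{prop:acyclic}
For every tree $t\neq I$, the homology of $K^t$ vanishes in all degrees.
\end{prop}

\begin{proof}
The set $U\sqcup L$ is a finite homogeneous basis of $K^t$. For $\sigma\in U$, the face $\delta_\sigma$ contributes $\pm\mu(\sigma)$ to the sum \eqref{eq:Kt}. By lemmas \ref{lem:bijection} and \ref{lem:triangular}, the hypotheses of lemma \ref{lem:cancel} are satisfied.
\end{proof}

This completes the proof of theorem \ref{thm:main}.

\begin{ex}
For the tree $t=a\|b|c$ of example \ref{ex:small} we have $\ell=1$, and $t'=b|c$. There are ten morphisms with source $t$. The five upper ones are listed below, with the term $\mu(\sigma)$ underlined in each boundary:
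\begin{align*}
\partial(a\|b|c)&=\underline{b|c|a}+a|b|c-b|a|c+a\|bc,\\
\partial(a\|bc)&=-\underline{bc|a}+a|bc,\\
\partial(a|b|c)&=\underline{ab|c}-a|bc,\\
\partial(b|a|c)&=-\underline{b|ac}+ab|c,\\
\partial(a|bc)&=\underline{abc}.
\end{align*}
The underlined terms are the five lower morphisms. The only other occurrence of a lower morphism is $ab|c$ in the fourth line, and $\rho(ab|c)=0<1=\rho(b|ac)$.
\end{ex}

\begin{rem}
The proof of proposition \ref{prop:acyclic} uses two properties of the coefficients $\varepsilon(\delta)$: they are units, and $\partial^2=0$. It therefore applies to any other sign convention for the iterated bar complex.
\end{rem}

\begin{rem}
The following picture motivates the pairing but plays no role in the proof. A labelled tree describes a Fox--Neuwirth cell \cite{FN} of configurations of points in $\mathbb{R}^n$, sorted lexicographically, where points may coincide. The morphisms with source $t$ index the cells in the closure of the cell of $t$. If all points but the first are kept fixed, the first one ranges over a closed half-space of dimension $n-\ell+1$, whose Borel--Moore homology is zero. The map $\mu$ matches the cells of these half-spaces.
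\end{rem}

\end{document}
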